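# Global Linear Convergence of the Parareal Algorithm for Quasilinear Parabolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For linear self-adjoint parabolic equations, the parareal algorithm with a backward Euler coarse propagator has convergence factor $0.2984$, and its overlapping variant (two-level MGRIT with FCF-relaxation) has factor $0.1115$. We prove that the same two numbers govern quasilinear diffusion equations generated by a uniformly convex energy. The overlapping algorithm converges at the rate $0.1115$ from every Lipschitz initial guess, uniformly in the coarse step size and the time horizon, for nonlinearities of any strength and for coefficients that are only measurable in space. Classical parareal converges at the rate $0.2984$ after a bounded number of overlapping iterations, and without them if the ellipticity ratio is at most $13$ or the coarse step resolves the data. Both rates are sharp. We also construct an equation on which classical parareal alone does not converge uniformly in the time horizon. The main tool is a regularity estimate for the iterates that is uniform in the iteration number.

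## 1 Introduction

The purpose of this paper is to determine the convergence factor of the parareal algorithm when the diffusion itself is nonlinear. Let $\Omega\subset\mathbb R^d$, $d\ge1$, be bounded, and let $W(x,p)$ be uniformly convex in $p$. We consider

$$
u'(t)+Au(t)=f(\cdot,t,u(t)),\quad 0<t<T,\qquad u(0)=u_0,\qquad Au=-\operatorname{div}W_p(x,\nabla u), \tag{1.1}
$$

with zero Dirichlet data. Operators of this form describe, for example, planar eddy currents in saturable materials.

The parareal algorithm of Lions, Maday and Turinici [19] combines a sequential coarse propagator (CP) with a fine propagator (FP) that runs in parallel on all time intervals. Gander, Kwok and Zhang [14] showed that two-level MGRIT [10] with FCF-relaxation is parareal with an overlap of one interval. For linear problems both methods are well understood [8, 15, 16, 23]. If $A$ is linear and self-adjoint, the CP is backward Euler and the FP is exact, their convergence factors are at most $\gamma_0\approx0.2984$ and $\gamma_1\approx0.1115$, for every coarse step $\Delta T$ and every $T$.

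Much less is known for nonlinear problems. The superlinear estimates of [13, 14], and the recent estimate in [24], need the difference of the two propagators to have a small Lipschitz constant. This fails for parabolic equations unless one gives up spatial regularity at each iteration, as in [5]. Bréhier and Wang [6] analyzed semilinear stochastic equations. The closest result is due to Li, Lin, Wu and Zhou [18]. For semilinear equations with $H^2$ data and a class of rational CPs, they obtained the linear factor plus $C\Delta T|\ln\Delta T|$, where $C$ grows exponentially with $T$. Their proof treats the nonlinearity as a lower-order perturbation of a fixed linear operator, and they mention stronger nonlinearities as a further problem. For nonlinear diffusion there is ample numerical evidence [11, 12, 22], and Egger and Schafelner [9] analyzed a different, fixed-point iteration for time-periodic problems. We know of no result that identifies the parareal convergence factor for (1.1).

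The difficulty is that the errors of the FP and of the CP obey linear equations with different coefficients, and these depend on the unknown iterates. Such a mismatch can cause divergence. For the scalar propagators $e^{-3s}$ and $(1+s)^{-1}$, the convergence factor tends to $2$ as $s\to0$.

In this work we show that the iteration removes the mismatch by itself. Let $\nu_k=1$ if iteration $k$ uses overlap and $\nu_k=0$ otherwise. Theorem 2 bounds the error $E^k$ in a discrete energy norm by

$$
\|E^k\|_{\mathcal X}\le e^{o(k)}\,\gamma_{\nu_0}\cdots\gamma_{\nu_{k-1}}\,\|E^0\|_{\mathcal X}.
$$

The term $o(k)$ is independent of $\Delta T$, and for $f=0$ it is independent of $T$. If a fixed number of initial iterations use overlap, no smallness condition of any kind is required. Theorem 3 shows that the overlap cannot be omitted in general.

The proof uses convexity to show that the correction added at each time step is smaller than the increment of the previous iterate. This rests on known inequalities for gradient flows [1, 7, 21]. An iteration over scales, in the spirit of Campanato and of Avellaneda and Lin [4], then shows that the iterates vary slowly in time. Finally we freeze the coefficients, using Meyers' estimate [20] and Widman's hole-filling argument [25], and obtain the exact factor from an energy inequality.

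Section 2 describes the algorithm. Section 3 proves the convergence theorem, and Section 4 discusses its sharpness. Three technical proofs are given in the appendices. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and we extend functions by zero outside $\Omega$.

## 2 Preliminaries

**Assumption 1.** There are positive constants $c_\Omega,\lambda,\Lambda,M$ and a concave nondecreasing function $\omega$ with $\omega(0)=\omega(0+)=0$ such that the following hold.

1. $\Omega$ is bounded and open, and $|B_R(x)\setminus\Omega|\ge c_\Omega|B_R(x)|$ for all $x\in\partial\Omega$ and $R>0$.
2. $W$ is measurable in $x$ and $C^2$ in $p$, with $W(x,0)=0$, $|W_p(x,0)|\le M$ and
$$\lambda I\le W_{pp}\le\Lambda I,\qquad |W_{pp}(x,p)-W_{pp}(x,p')|\le\omega(|p-p'|).$$
3. $u_0\in H_0^1(\Omega)$ and $\|\nabla u_0\|_\infty\le M$. The Borel function $f$ is bounded by $M/\sqrt T$ and is Lipschitz in $u$ with constant $M/T$.

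Condition 1 holds for bounded Lipschitz domains. Condition 3 allows any bounded Lipschitz reaction term on a fixed time interval, and it allows every $T$ if $f=0$. A bounded time-independent source can be absorbed into $W$. Unless stated otherwise, constants depend only on $d,c_\Omega,\lambda,\Lambda,\omega,M$.

Let $\Delta T=T/N$, $T_n=n\Delta T$ and $U_n=u(T_n)$. As in [18], the FP $\mathcal F_n$ is the exact solution operator from $T_n$ to $T_{n+1}$. The CP is
$$\mathcal G_n(v)=(I+\Delta TA)^{-1}\big(v+\Delta Tf(\cdot,T_n,v)\big).$$

**Algorithm 1.** Start either from the coarse solution $U^0_0=u_0$, $U^0_{n+1}=\mathcal G_n(U^0_n)$, or from any $U^0_n\in H^1_0(\Omega)$ with $U^0_0=u_0$ and $\|\nabla U_n^0\|_\infty\le M$. For $k=0,1,\dots$, choose $\nu_k\in\{0,1\}$ and perform two steps.

1. If $\nu_k=0$, set $Z_n^k=U_n^k$. If $\nu_k=1$, set $Z_0^k=u_0$ and $Z_n^k=\mathcal F_{n-1}(U_{n-1}^k)$.
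2. Set $U_0^{k+1}=u_0$ and $U_{n+1}^{k+1}=\mathcal G_n(U_n^{k+1})+\mathcal F_n(Z_n^k)-\mathcal G_n(Z_n^k)$.

The choice $\nu_k\equiv0$ is classical parareal, and $\nu_k\equiv1$ is two-level MGRIT with FCF-relaxation. By induction, the error $E_n^k=U_n^k-U_n$ vanishes for $n\le k$. We measure it in a discrete $L^\infty(L^2)\cap L^2(H^1)$ norm:
$$
\|E\|_{\mathcal X}^2=\max_{n\le N}\|E_n\|^2+\sum_{n\le N}|E_n|_*^2,\qquad
|z|_*^2=\inf_{H\in H_0^1}\big(\|z-H\|^2+\Delta T\|\nabla H\|^2\big).
$$
The linear convergence factors are
$$
\gamma_\nu=\sup_{s>0}|\psi_\nu(s)|,\qquad
\psi_\nu(s)=e^{-\nu s}\,\frac{e^{-s}-(1+s)^{-1}}{1-(1+s)^{-1}}=e^{-\nu s}\Big(e^{-s}-\frac{1-e^{-s}}s\Big).
$$
Note that $\psi_\nu\le0$ and $\psi_\nu(s)^2\le Cs/(1+s)$.

**Assumption 2.** At least one of the following holds, where the constants $k_0$ and $\varepsilon_0$ are fixed in Theorem 1.

- **(a)** $\nu_k=1$ for all $k<k_0$.
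- **(b)** $\Lambda\le13\lambda$.
- **(c)** $U^0$ is the coarse solution, and $\Delta T^{-1/2}\|u_0-(I+\Delta TA)^{-1}u_0\|_\infty+\Delta T^{1/2}\sup|f|\le\varepsilon_0$.

If $Au_0\in L^\infty$, the maximum principle bounds the first term in (c) by $\Delta T^{1/2}\|Au_0\|_\infty$.

Dividing $t$ by $\Delta T$, both $x$ and $u$ by $\sqrt{\Lambda\Delta T}$, and $W$ by $\Lambda$ preserves the algorithm and the assumptions, up to factors depending on $\Lambda$. In the convergence proof we therefore take
$$\Delta T=\Lambda=1,\qquad T=N,\qquad \varepsilon:=\sup|f|\le CN^{-1/2}.$$

The operator $A$ is the $L^2$ subdifferential of $\phi(v)=\int W(x,\nabla v)$. Let $S(t)$ be its gradient flow. We recall from [7, Chapter III] that, for $t>0$, the function $y(t)=S(t)y_0$ has right derivative $-Ay(t)$, that $\|Ay(t)\|$ is nonincreasing, and that $\frac{d}{dt}\phi(y)=-\|y'\|^2$. Define
$$
J=(I+A)^{-1},\qquad w(U)=U-JU=AJU,\qquad D_\nu U=(S(1)-J)S(\nu)U .
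$$
Thus, for $f=0$, $-w(U)$ is the increment of one coarse step and $D_\nu U$ is the parareal correction.

A *coefficient* is a measurable symmetric matrix field $a$ with $\lambda I\le a\le I$. Set $L_a=-\operatorname{div}a\nabla$, $K_a=(I+L_a)^{-1}$ and $Q_a=I-K_a$. The minimum of $\|z-H\|^2+(a\nabla H,\nabla H)$ equals $(Q_az,z)$ and is attained at $H=K_az$. Hence
$$
\lambda|z|_*^2\le(Q_az,z)\le|z|_*^2,\qquad \|Q_az\|+\|\nabla K_az\|\le C|z|_*. \tag{2.1}
$$
We have $Ay_1-Ay_2=L_a(y_1-y_2)$ with
$$a=a[y_1,y_2]:=\int_0^1W_{pp}\big(x,s\nabla y_1+(1-s)\nabla y_2\big)\,ds.$$

For $R\ge1$, an *$R$-weight* is a positive Lipschitz function $\rho$ with $|\nabla\rho|\le\rho/R$. Every $R$-weight is a $1$-weight. Write $\|v\|_\rho^2=\int\rho|v|^2$. Let $\rho_{x,R}(y)=c_dR^{-d}e^{-|x-y|/R}$, normalized to have integral one, and set
$$
[v]_R=\sup_{x\in\mathbb R^d}\|v\|_{\rho_{x,R}},\qquad
[\![g]\!]^2=\sup_{x\in\mathbb R^d}\int_0^1\|g(t)\|^2_{\rho_{x,1}}dt .
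$$
For $r\le R$,
$$
\rho_{x,r}\le(R/r)^d\rho_{x,R},\qquad \rho_{x,R}\le2^d\int\rho_{x,R}(z)\,\rho_{z,r}\,dz. \tag{2.2}
$$
In particular, $[v]_R\le C[v]_r$. By Jensen's inequality,
$$
[\![a[y_1,y_2]-a[\bar y_1,\bar y_2]]\!]^2\le\omega\big([\![\nabla(y_1-\bar y_1)]\!]+[\![\nabla(y_2-\bar y_2)]\!]\big). \tag{2.3}
$$

**Lemma 1.** *Let $\rho$ be an $R$-weight and $z=y_1-y_2$.*

*(i) If $z+Ay_1-Ay_2=\operatorname{div}g+h$, then $\|z\|_\rho+\|\nabla z\|_\rho\le C(\|g\|_\rho+\|h\|_\rho)$.*

*(ii) If $z'+Ay_1-Ay_2=\operatorname{div}g+h$ on $(0,R^2)$, then*
$$
\sup_t\|z\|_\rho^2+\int_0^{R^2}\|\nabla z\|_\rho^2\le C\|z(0)\|_\rho^2+C\int_0^{R^2}\big(\|g\|_\rho^2+R^2\|h\|_\rho^2\big).
$$

*Proof.* Test with $\rho z$ and use $(L_az,\rho z)\ge\frac\lambda2\|\nabla z\|_\rho^2-\frac1{2R^2}\|z\|_\rho^2$. Then apply Young's inequality and, for (ii), Gronwall's inequality. ∎

**Lemma 2.** *For $U,Z\in L^2(\Omega)$ there is a field $g$ with $D_\nu U=\operatorname{div}g$ such that, for every $1$-weight $\rho$,*
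$$
\|w(U)-w(Z)\|_\rho+\|\nabla(JU-JZ)\|_\rho\le C\|U-Z\|_\rho,\qquad
\|D_\nu U\|_\rho+\|g\|_\rho\le C\|w(U)\|_\rho .
$$
*If $U\in H^1_0$ and $\|\nabla U\|_\infty\le M$, then $[w(U)]_1+[W_p(\cdot,\nabla JU)]_1\le C$.*

*Proof.* The first estimate follows from Lemma 1(i). For $\nu=0$ take
$$g=\int_0^1\big(W_p(\cdot,\nabla S(t)U)-W_p(\cdot,\nabla JU)\big)dt,$$
and apply Lemma 1(ii) to $S(t)U$ and the constant function $JU$. This also gives $\|S(1)U-U\|_\rho\le C\|w(U)\|_\rho$. Hence $\|w(S(1)U)\|_\rho\le C\|w(U)\|_\rho$, and the case $\nu=1$ follows. The last claim is Lemma 1(i) for $U$ and $JU$, with right-hand side $AU$. ∎

## 3 Linear convergence of the parareal algorithm

### 3.1 Preliminary technical estimates

The first lemma allows us to freeze a coefficient that varies little on average. It is proved in Appendix A.

**Lemma 3.** *There is $\alpha\in(0,1]$ with the following property. Let $a(t,x)$ and $\bar a(x)$ be coefficients, $\delta=[\![a-\bar a]\!]$, and $y_0,h,z\in L^2(\Omega)$. If $y'+L_ay=h$ and $\bar y'+L_{\bar a}\bar y=h$ with $y(0)=\bar y(0)=y_0$, then*
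$$
|y(1)|_*\le C(|y_0|_*+\|h\|),\qquad |(y(1)-\bar y(1),z)|\le C\delta^\alpha(|y_0|_*+\|h\|)\,|z|_* .
$$
*If $a$ is independent of $t$, then also $|((K_a-K_{\bar a})y_0,z)|\le C\delta^\alpha|y_0|_*|z|_*$.*

The next lemma improves the constant in the bound on $D_\nu U$ to a number below one.

**Lemma 4.** *There is $\varepsilon_1>0$ such that the following holds. If $\nu=1$, or $\lambda\ge1/13$, or $[w(U)]_1\le\varepsilon_1$, then for every $r$-weight $\rho$ with $r\ge2$,*
$$\|D_\nu U\|_\rho\le(0.99+Cr^{-1/2})\,\|w(U)\|_\rho .$$

*Proof.* Let $v=JU$ and $w=w(U)$, and let $\hat w=\mathbf 1_Fw$ for a measurable set $F$. The operator $\hat A=A+\hat w-w$ is the subdifferential of a convex functional $\hat\phi$, and $\hat Av=\hat w$. Denote its flow and resolvent by $\hat S$ and $\hat J$, and put
$$y(t)=\hat S(t)(v+\hat w)-v,\qquad \hat D=(\hat S(1)-\hat J)\hat S(\nu)(v+\hat w).$$
We first show that
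$$\|\hat D\|\le0.99\|\hat w\|. \tag{3.1}$$

*The case $\nu=1$.* Let $Z=v+y(1)$ and $\xi=\hat AZ$. For $0<t<1$, convexity and the bound $\|y'\|\ge\|\xi\|$ give
$$
-\tfrac12\tfrac{d}{dt}\|y\|^2\ge\hat\phi(v+y)-\hat\phi(v)\ge\hat\phi(Z)-\hat\phi(v)+(1-t)\|\xi\|^2\ge(\hat w,y(1))+(1-t)\|\xi\|^2 .
$$
Integration yields $\|\xi\|^2\le2\|\hat w\|^2-\|y(1)+\hat w\|^2\le 2\|\hat w\|^2$. Next let $p=Z-\hat JZ=\hat A\hat JZ$ and $\zeta(t)=Z-tp$. As in [21], the subgradient inequalities at $\hat S(t)Z$, $\hat JZ$ and $Z$ give
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\hat S(t)Z-\zeta\|^2&\le\hat\phi(\zeta)-\hat\phi(\hat JZ)-(1-t)\|p\|^2\le(1-t)\big(\hat\phi(Z)-\hat\phi(\hat JZ)-\|p\|^2\big)\\
&\le(1-t)\big((\xi,p)-\|p\|^2\big)\le\tfrac14(1-t)\|\xi\|^2 .
\end{aligned}
$$
Hence $\|\hat D\|\le\|\xi\|/2\le\|\hat w\|/\sqrt2$.

*The case $\nu=0$.* Here $\hat D=y(1)$, and $y'+L_ay=-\hat w$, $y(0)=\hat w$, with $a=a[v+y,v]$. Let $\bar y$ solve the same problem with a time-independent coefficient $\bar a$. Then $\bar y(1)=\psi_0(L_{\bar a})\hat w$, which has norm at most $\gamma_0\|\hat w\|$.

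If $[w]_1\le\varepsilon_1$, choose $\bar a=a[v,v]$. Lemma 1 gives $[\![\nabla y]\!]\le C\varepsilon_1$. By (2.3) and Lemma 3, $\|y(1)-\bar y(1)\|\le C\omega(C\varepsilon_1)^{\alpha/2}\|\hat w\|$. This proves (3.1) for small $\varepsilon_1$.

If $\lambda\ge1/13$, choose $\bar a=\sqrt\lambda\,I$, so that $|a^{-1/2}(a-\bar a)|\le1-\sqrt\lambda$. The energy estimate for $y-\bar y$ gives
$$\|y(1)-\bar y(1)\|^2\le\tfrac12(1-\sqrt\lambda)^2\int_0^1\|\nabla\bar y\|^2 .$$
Moreover $\int_0^1(\hat w,\bar y)=-(\hat w,L_{\bar a}^{-1}\psi_0(L_{\bar a})\hat w)\ge0$, so the energy identity for $\bar y$ gives $\sqrt\lambda\int_0^1\|\nabla\bar y\|^2\le\frac12\|\hat w\|^2$. Now (3.1) follows from $\gamma_0+\frac12(13^{1/4}-13^{-1/4})<0.99$.

*Localization.* For $s>0$ take $F=\{\rho>s\}$. The function $\sigma=\min\{1,(\rho/s)^r\}$ is a $1$-weight, and Lemma 1 gives $\|D_\nu U-\hat D\|_\sigma\le C\|w-\hat w\|_\sigma$. Together with (3.1),
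$$
\|D_\nu U\|_{L^2(\rho>s)}\le0.99\|w\|_{L^2(\rho>s)}+C\Big(\int_{\{\rho\le s\}}(\rho/s)^rw^2\Big)^{1/2}.
$$
Take the $L^2(0,\infty)$ norm in $s$, and use $\int_\rho^\infty(\rho/s)^rds=\rho/(r-1)$. ∎

The third lemma states that an approximate solution is locally close to an almost stationary function. It is proved in Appendix B.

**Lemma 5.** *Let $r\ge1$ and $B\ge0$. Let $V:(-\infty,0]\to H_0^1(\Omega)$ be continuous, piecewise linear and constant near $-\infty$. Suppose that for each $R\ge r$ one can write $V'+AV=\operatorname{div}g+h$ on $(-R^2,0)$ with*
$$
\sup_x\int_{-R^2}^0\big(\|g\|_{\rho_{x,R}}^2+R^2\|h\|_{\rho_{x,R}}^2\big)dt\le B^2rR^3. \tag{3.2}
$$
*Then there is $H\in H_0^1(\Omega)$ such that, with $C$ independent of $r$,*
$$\|AH\|_\infty^2+r^{-4}\sup_x\int_{-r^2}^0\|\nabla(V-H)\|^2_{\rho_{x,r}}dt\le CB^2 .$$

### 3.2 Slow variation of the iterates

**Theorem 1.** *There are constants $k_0$, $\varepsilon_0>0$ and $q\in(0,1)$ such that Assumptions 1 and 2 imply, for all $k\ge0$ and $0\le n\le N$,*
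$$[w(U_n^k)]_1\le C\big(q^k+(n+1)^{-1/4}\big),\qquad [w(U_n)]_1\le C(n+1)^{-1/4}.$$

*Proof.* Let $r\ge2$ be an integer, to be fixed in Step (iii), and let $\ell=r^2$. Until then, constants are independent of $r$. They are always independent of $k_0$ and $\varepsilon_0$.

Set $U_n^k=u_0$ for $n<0$, and $w_n^k=w(U_n^k)$. With $\chi_j=2j/(\ell(\ell+1))$, define for a sequence $z$ and for $n\le N$
$$
\langle z\rangle_n^2=\sup_x\sum_{j=1}^\ell\chi_j\|z_{n-\ell+j}\|^2_{\rho_{x,r}},\qquad
\mathcal M_n^k=\sup_{m\le n}\Big(1+\frac{n-m}\ell\Big)^{-1/4}\langle w^k\rangle_m<\infty .
$$
Call a nonnegative sequence $(t_n)$ *tempered* if $t_m\le(1+(n-m)/\ell)^{1/4}t_n$ for all $m\le n$. Then $\mathcal M^k$ is the smallest tempered majorant of $\langle w^k\rangle$. The sequence
$$\beta_n=\min\big\{\varepsilon_*^{1/2},(1+n_+/\ell)^{-1/4}\big\},\qquad \varepsilon_*=\varepsilon+[w(u_0)]_1\le C,$$
is tempered. It satisfies $\varepsilon+\varepsilon^{1/2}\le C\beta_n$ for $n\le N$, and $[w(u_0)]_1\le C\beta_0$.

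Fix $k$ and $1\le n\le N$. Write $\nu=\nu_k$, $v_m=JU_m^{k+1}$ and $b_m=U_{m+1}^{k+1}-v_m$. Then
$$v_{m+1}-v_m+Av_{m+1}=b_m,\qquad Av_m=w_m^{k+1}. \tag{3.3}$$
For $m<0$ we have $b_m=w(u_0)$. By Algorithm 1 and Lemma 1,
$$b_0=D_0u_0+h_0,\qquad b_m=D_\nu U_{m-\nu}^k+h_m\quad(m\ge1),\qquad [h_m]_R\le C\varepsilon\quad(R\ge1). \tag{3.4}$$

**Step (i): a local energy inequality.** Let $\rho=\rho_{x,r}$, and let $H\in H^1_0$ satisfy $AH\in L^\infty$. The convex functional
$$\mathcal B(v)=\int\rho\,\big(W(\cdot,\nabla v)-W(\cdot,\nabla H)-W_p(\cdot,\nabla H)\cdot\nabla(v-H)\big) \tag{3.5}$$
satisfies $0\le\mathcal B(v)\le\frac12\|\nabla(v-H)\|_\rho^2$. Put $z=v_{m+1}-v_m$. Convexity and integration by parts give
$$
\mathcal B(v_{m+1})-\mathcal B(v_m)\le(w_{m+1}^{k+1}-AH,\rho z)+r^{-1}\|\nabla(v_{m+1}-H)\|_\rho\|z\|_\rho .
$$
By (3.3), $2(w_{m+1}^{k+1},\rho z)=\|b_m\|_\rho^2-\|w_{m+1}^{k+1}\|_\rho^2-\|z\|_\rho^2$. Therefore
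$$
2\mathcal B(v_{m+1})-2\mathcal B(v_m)+\|w_{m+1}^{k+1}\|_\rho^2\le\|b_m\|_\rho^2+2\|AH\|_\infty^2+2r^{-2}\|\nabla(v_{m+1}-H)\|_\rho^2 .
$$
Take $m+1=n-\ell+j$, multiply by $\chi_j$ and sum by parts. Let $V$ be the piecewise linear interpolant of $(v_m)$. Since $|p|^2+|p'|^2\le6\int_0^1|(1-t)p+tp'|^2dt$, we obtain
$$
\langle w^{k+1}\rangle_n^2\le\langle b\rangle_{n-1}^2+2\|AH\|_\infty^2+Cr^{-4}\sup_x\int_{n-r^2}^n\|\nabla(V-H)\|^2_{\rho_{x,r}}dt. \tag{3.6}
$$

**Step (ii): choice of $H$.** We apply Lemma 5 to $V(n+\cdot)$. On $(m,m+1)$ we have $V'+AV=b_m+\operatorname{div}\tilde g$, where $|\tilde g|\le|\nabla(v_{m+1}-v_m)|$. By Lemma 2,
$$\|\tilde g\|_{\rho_{x,R}}\le C\|U^{k+1}_{m+1}-U^{k+1}_m\|_{\rho_{x,R}}=C\|b_m-w_m^{k+1}\|_{\rho_{x,R}}.$$
By (3.4) and Lemma 2, the left side of (3.2) is bounded by the sum of three contributions.

- The iterates contribute $C\sum(\|w_{m-\nu}^k\|^2_{\rho_{x,R}}+\|w_m^{k+1}\|^2_{\rho_{x,R}})$, summed over $n-R^2-1<m<n$. Cover this range by $O(R^2/\ell)$ blocks of $\lceil\ell/2\rceil$ indices. By (2.2), and since $\chi_j\ge1/(2\ell)$ for $j\ge\ell/2$, the sum is at most $CR^2(R/r)(\mathcal M_n^k+\mathcal M_n^{k+1})^2$.
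- The reaction term contributes $C\varepsilon^2R^2\min\{R^2,N\}\le C\varepsilon R^3\le C\beta_n^2R^3$.
- Negative times occur only if $R^2>n$. There the residual is $w(u_0)=-\operatorname{div}W_p(\cdot,\nabla Ju_0)$, and we may count it as either $\operatorname{div} g$ or $h$. It contributes $C\min\{R^2,\varepsilon_*^2R^4\}\le CR^3\min\{n^{-1/2},\varepsilon_*\}\le C\beta_n^2R^3$.

Thus (3.2) holds with $B=Cr^{-1}(\mathcal M_n^k+\mathcal M_n^{k+1})+C\beta_n$, and (3.6) becomes
$$\langle w^{k+1}\rangle_n\le\langle b\rangle_{n-1}+Cr^{-1}(\mathcal M_n^k+\mathcal M_n^{k+1})+C\beta_n. \tag{3.7}$$

**Step (iii): one iteration.** Suppose that for some $B_0\ge0$ and every $1\le m<N$,
$$\text{Lemma 4 applies to }U^k_{m-\nu},\quad\text{or}\quad[w_{m-\nu}^k]_1\le B_0\beta_m. \tag{3.8}$$
If the second alternative holds, or if $m\le0$, then $[b_m]_r\le C(1+B_0)\beta_m$. Hence (3.4) gives
$$\langle b\rangle_{n-1}\le(0.99+Cr^{-1/2})\langle w^k\rangle_{n-1-\nu}+C(1+B_0)\beta_n .$$
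Since $\langle w^k\rangle_{n-1-\nu}\le(1+2/\ell)^{1/4}\mathcal M_n^k$, inequality (3.7) yields
$$\langle w^{k+1}\rangle_n\le(0.99+Cr^{-1/2})\mathcal M_n^k+Cr^{-1}\mathcal M_n^{k+1}+C(1+B_0)\beta_n .$$
This also holds for $n\le0$. The right side is tempered, so it bounds $\mathcal M_n^{k+1}$. We now fix $r$ so large that, with $q=0.995$,
$$\mathcal M_n^{k+1}\le q\,\mathcal M_n^k+C(1+B_0)\beta_n. \tag{3.9}$$
From now on $r$ is a constant, and (2.2) gives $[w_n^k]_1\le C\mathcal M_n^k$.

**Step (iv): induction on $k$.** For a Lipschitz initial guess, $\mathcal M_n^0\le C$ by Lemma 2. The coarse solution satisfies (3.3) and (3.4) without the terms $D_\nu$, so the argument above gives $\mathcal M_n^0\le C\beta_n$.

First consider $\nu_k\equiv1$, started from the coarse solution. Then (3.8) holds with $B_0=0$, and (3.9) gives $[w_n^k]_1\le C\beta_n$ for all $k$. Taking $k\ge n$, we obtain a constant $B_1$ with $[w(U_n)]_1\le B_1\beta_n$. This proves the second assertion.

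In general, as long as (3.8) holds with $B_0=B_1$, iteration of (3.9) gives
$$[w_n^k]_1\le C_1(q^k+\beta_n),$$
and the term $q^k$ is absent if $U^0$ is the coarse solution. It remains to see that this bound implies (3.8) at iteration $k$.

- In case (b), Lemma 4 always applies.
- In case (c), we have $\beta_n\le C\varepsilon_0^{1/2}$. Choose $\varepsilon_0$ so that $C_1\beta_n\le\varepsilon_1$.
- In case (a), choose $k_0$ so that $C_1(q^{k_0}+(1+k_0/\ell)^{-1/4})\le\varepsilon_1$. If $\nu_k=1$, Lemma 4 applies. If $\nu_k=0$, then $k\ge k_0$. Lemma 4 applies for $m>k$, and for $m\le k$ the second alternative holds because $U_m^k=U_m$. ∎

### 3.3 Error estimates

Since $E_n^k=0$ for $n\le k$, Theorem 1 shows that for large $k$ the iterates vary slowly wherever the error is nonzero. We use this to linearize the error equation.

Let $L_n^k$, $K_n^k$ and $Q_n^k$ be the operators of the coefficient $a_n^k=a[\mathcal G_n(U_n^k),\mathcal G_n(U_n)]$. With a sufficiently large constant $C$, put
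$$\delta_k=\omega\big(C(k+1)^{-1/4}\big)^{\alpha/2}+(k+1)^{-1}.$$
This sequence decreases to zero. Terms containing $E_{-1}^k$ are understood to vanish.

**Lemma 6.** *Let $0\le k,n<N$ and $\nu=\nu_k$. Then*
$$E_{n+1}^{k+1}=K_n^{k+1}E_n^{k+1}+\psi_\nu(L_{n-\nu}^k)\,Q_{n-\nu}^kE_{n-\nu}^k+\xi_n+\zeta_n, \tag{3.10}$$
*where, for all $z\in L^2(\Omega)$,*
$$|(\xi_n,z)|\le C\delta_k|E_{n-\nu}^k|_*|z|_*,\qquad\|\zeta_n\|\le CN^{-1}\big(\|E_n^{k+1}\|+\|E_{n-\nu}^k\|\big).$$
*Moreover,*
$$\big|\big((Q_{n+1}^{k+1}-Q_n^{k+1})E_{n+1}^{k+1},E_{n+1}^{k+1}\big)\big|\le C\delta_k|E_{n+1}^{k+1}|_*^2. \tag{3.11}$$

*Proof.* The difference of two solutions of (1.1) satisfies $z'+L_az=cz$ with $|c|\le C/N$. After one step it differs by $O(N^{-1}\|z(0)\|)$ from the solution with $c=0$. The same is true for the CP. Collecting these terms in $\zeta_n$, we get
$$E_{n+1}^{k+1}=K_n^{k+1}E_n^{k+1}+(P_2-K_2)P_1^\nu E_{n-\nu}^k+\zeta_n .$$
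Here $P_2$ and $K_2$ are the linear propagator and the resolvent obtained by comparing the fine and the coarse steps from $Z_n^k$ and $U_n$. For $\nu=1$, the propagator $P_1$ compares the fine steps from $U_{n-1}^k$ and $U_{n-1}$.

Let $\eta=(k+1)^{-1/4}$, so that $\varepsilon\le C\eta$. Lemma 1 has the following consequence. If $[w(U)]_1+[Z-U]_1\le C\eta$, and $y$ is the fine trajectory from $Z$ on any interval $(m,m+1)$, shifted to $(0,1)$, then
$$[\![\nabla(y-JU)]\!]+[\![\nabla(\mathcal G_m(Z)-JU)]\!]+[y(1)-U]_1\le C'\eta. \tag{3.12}$$

To prove (3.10) we may assume $n-\nu>k$. By Theorem 1, (3.12) applies with $U=Z=U_{n-\nu}^k$, and then with $U=U^k_{n-\nu}$, $Z=Z_n^k$. It applies in the same way to the exact solution. By (2.3), each coefficient $a$ of $P_1$, $P_2$ and $K_2$ satisfies $[\![a-a_{n-\nu}^k]\!]^\alpha\le\delta_k$.

Set $P=\exp(-L_{n-\nu}^k)$ and $K=K_{n-\nu}^k$. Then $(P-K)P^\nu=\psi_\nu(L^k_{n-\nu})Q^k_{n-\nu}$, and
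$$(P_2-K_2)P_1^\nu-(P-K)P^\nu=\big((P_2-P)-(K_2-K)\big)P_1^\nu+(P-K)(P_1^\nu-P^\nu).$$
The operators $P_1$, $P$ and $K$ are bounded for $|\cdot|_*$, and $P-K$ is self-adjoint. Lemma 3 now gives the bound on $\xi_n$.

For (3.11) we may assume $n>k$. By (3.4), Lemma 2 and Theorem 1,
$$[U_{n+1}^{k+1}-U_n^{k+1}]_1=[b_n-w_n^{k+1}]_1\le C\eta,$$
and likewise $[U_{n+1}-U_n]_1\le C\eta$. Then (3.12) and (2.3) give $[\![a_{n+1}^{k+1}-a_n^{k+1}]\!]^\alpha\le\delta_k$, and Lemma 3 applies. ∎

We can now prove the main result, which we state in the original variables.

**Theorem 2.** *There is a sequence $\sigma_k=o(k)$, depending only on $d,c_\Omega,\lambda,\Lambda,\omega,M$, such that Assumptions 1 and 2 imply*
$$\|E^k\|_{\mathcal X}\le e^{\sigma_k}\Big(\prod_{j<k}\gamma_{\nu_j}\Big)\|E^0\|_{\mathcal X}$$
*for all $\Delta T>0$, $N\ge1$ and $k\ge0$. If $W_{pp}$ is Hölder continuous in $p$, uniformly in $x$, one can take $\sigma_k=C(k+1)^{1-\vartheta}$ with some $\vartheta>0$.*

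*Proof.* We use the normalization of Section 2. For a constant $\kappa\ge1$ to be chosen, let $\theta=(1+\kappa/N)^{-1}$, so that $\theta^N\ge e^{-\kappa}$. Define
$$
X_k^2=\sum_{n=0}^N\theta^n\Big(|E_n^k|_*^2+\frac\kappa N\|E_n^k\|^2\Big),\qquad Y_k^2=\sum_{n=0}^{N-1}\theta^n\|Q_n^kE_n^k\|^2 .
$$
By (2.1), $Y_k\le CX_k$. Since $E^k=0$ for $k\ge N$, we fix $k<N$. Abbreviate $e_n=E_n^{k+1}$, $K_n=K_n^{k+1}$ and $Q_n=Q_n^{k+1}$, and write (3.10) as $e_{n+1}=K_ne_n+s_n+\zeta_n$.

*Estimate of $X_{k+1}$.* By Lemma 6 and the bound $\psi_\nu(s)^2\le Cs/(1+s)$,
$$|(s_n,z)|\le\mu_n|z|_*,\qquad \mu_n=C\big(\|Q_{n-\nu}^kE_{n-\nu}^k\|+\delta_k|E_{n-\nu}^k|_*\big).$$
By (2.1), $\|K_ne_n\|^2\le(K_ne_n,e_n)\le\|e_n\|^2-\lambda|e_n|_*^2$ and $|K_ne_n|_*\le C|e_n|_*$. Hence
$$\|K_ne_n+s_n\|^2\le\|e_n\|^2-\tfrac\lambda2|e_n|_*^2+C\mu_n^2 .$$
Using $\|z+\zeta\|^2\le(1+N^{-1})\|z\|^2+(1+N)\|\zeta\|^2$, we obtain
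$$\|e_{n+1}\|^2+\tfrac\lambda2|e_n|_*^2\le\|e_n\|^2+C\mu_n^2+C_2N^{-1}\big(\|e_n\|^2+\|E_{n-\nu}^k\|^2\big).$$
Multiply by $\theta^n=\theta^{n+1}(1+\kappa/N)$ and sum. If $\kappa\ge2C_2$, the terms $\|e_n\|^2/N$ can be absorbed. Since $|e_N|_*\le\|e_N\|$, it follows that
$$\max_n\theta^{n/2}\|e_n\|+X_{k+1}\le C_3\big(Y_k+(\delta_k+\kappa^{-1/2})X_k\big),$$
with $C_3$ independent of $\kappa$. Fix $\kappa$ so that also $C_3\kappa^{-1/2}\le\gamma_1$. Then
$$X_{k+1}\le CY_k+(\gamma_1+C\delta_k)X_k,\qquad X_{k+1}+\|E^{k+1}\|_{\mathcal X}\le CX_k. \tag{3.13}$$

*Estimate of $Y_{k+1}$.* Put $y_n=Q_ne_n$ and $p_n=s_n+\zeta_n$, so that $e_{n+1}=e_n+p_n-y_n$. Since $0\le Q_n\le I$,
$$(Q_ne_{n+1},e_{n+1})\le(Q_ne_n,e_n)+2(y_n,p_n-y_n)+\|p_n-y_n\|^2=(Q_ne_n,e_n)+\|p_n\|^2-\|y_n\|^2 .$$
Use (3.11) to replace $Q_n$ by $Q_{n+1}$ on the left. Multiplying by $\theta^n$ and summing gives
$$Y_{k+1}^2\le\sum_n\theta^n\|p_n\|^2+C\delta_kX_{k+1}^2 .$$
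Now $\|\psi_\nu(L^k_{n-\nu})\|\le\gamma_\nu$ and $N^{-1}\le\delta_k$. Minkowski's inequality, Lemma 6 and (3.13) therefore yield
$$Y_{k+1}\le\gamma_{\nu_k}Y_k+C\delta_k^{1/2}X_k. \tag{3.14}$$

*Conclusion.* Let $t_k=\delta_k^{1/4}$. This sequence decreases and $\gamma_1\le\gamma_0$, so (3.13) and (3.14) give
$$Y_{k+1}+t_{k+1}X_{k+1}\le(\gamma_{\nu_k}+Ct_k)(Y_k+t_kX_k).$$
Since $Y_0+t_0X_0\le C\|E^0\|_{\mathcal X}$ and $t_k^{-1}\le(k+1)^{1/4}$, we arrive at
$$\|E^{k+1}\|_{\mathcal X}\le C(k+1)^{1/4}\prod_{j<k}(\gamma_{\nu_j}+Ct_j)\,\|E^0\|_{\mathcal X}.$$
This proves the theorem with $\sigma_k=C\sum_{j\le k}t_j$. In the Hölder case, $t_j\le C(j+1)^{-\vartheta}$ for some $\vartheta\in(0,1)$. ∎

The next corollary shows that the number of iterations needed to reach a given tolerance is bounded independently of $T$.

**Corollary 1.** *If in addition $f=0$ and $U^0$ is the coarse solution, then for every $T$,*
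$$\max_n\|E_n^k\|\le C(|\Omega|\Delta T)^{1/2}e^{\sigma_k}\prod_{j<k}\gamma_{\nu_j}.$$

*Proof.* In normalized variables, $E_{n+1}^0=K_n^0E_n^0-D_0U_n$. Lemma 2 with $\rho=1$ gives $|(D_0U_n,z)|\le C\|w(U_n)\|\,|z|_*$. We argue as in the estimate of $X_{k+1}$, and use $\|w(U_n)\|\le\|AU_n\|$ for $n\geq1$, to get
$$\|E^0\|_{\mathcal X}^2\le C\sum_n\|w(U_n)\|^2\le C\|w(u_0)\|^2+C\int_0^T\|u'\|^2\le C|\Omega| .$$
Scale back and apply Theorem 2. ∎

## 4 Sharpness

We first show that the factors in Theorem 2 cannot be lowered, whatever the nonlinearity.

**Proposition 1.** *Let $f=0$, $u_0=0$, $W_p(x,0)=0$ and $\nu_k\equiv\nu$. There is $\Delta T>0$ such that, for every $k$, the supremum of $\|E^k\|_{\mathcal X}/\|E^0\|_{\mathcal X}$ over all $N$ and all admissible initial guesses is at least $\gamma_\nu^k$.*

*Proof.* Let $(\mu,\varphi)$ be an eigenpair of $L=-\operatorname{div}W_{pp}(x,0)\nabla$, and choose $\Delta T$ with $|\psi_\nu(\mu\Delta T)|=\gamma_\nu$. Apply the algorithm to $u'+Lu=0$ with $U_n^0=\varphi$ for $n\ge1$. Then $E_n^k\to\psi_\nu(\mu\Delta T)^k\varphi$ as $n\to\infty$, so the ratio tends to $\gamma_\nu^k$ as $N\to\infty$. For fixed $N$ the ratio depends continuously on $\varphi\in L^2$, so we may replace $\varphi$ by a nearby $\tilde\varphi\in C_c^\infty(\Omega)$.

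Now start the nonlinear iteration from $s\tilde\varphi$ with $s>0$ small. The functions $U_n^k/s$ are the iterates for the flux $s^{-1}W_p(x,sp)$, which tends to $W_{pp}(x,0)p$. By Lemma 1 and dominated convergence, they converge in $L^2$ to the linear iterates as $s\to0$. ∎

Next, Assumption 2 cannot be dropped. The following result is proved in Appendix C.

**Theorem 3.** *There are an interval $\Omega$, an energy density $W$ satisfying Assumption 1, a Lipschitz function $\varphi\in H_0^1(\Omega)$ and $c>0$ with the following property. Let $f=0$, $u_0=0$ and $\Delta T=1$. Then classical parareal with $U_n^0=\varphi$ for $n\ge1$ satisfies*
$$\lim_{N\to\infty}\frac{\|E^k\|_{\mathcal X}}{\|E^0\|_{\mathcal X}}\ge c\qquad\text{for every }k .$$

By Theorem 2, the overlapping algorithm converges at the rate $\gamma_1$ for the same equation and the same initial guess.

## 5 Conclusion

For uniformly convex nonlinear diffusion, the worst-case asymptotic convergence factor of overlapping parareal is exactly that of the linear theory, with no restriction on the step size or the time horizon. Classical parareal attains its linear factor under each of the conditions (a)–(c), and it can stagnate without them.

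The analysis covers the backward Euler CP and the exact FP, without spatial discretization. The quantities $k_0$ and $\sigma_k$ are not explicit and may be large for strong nonlinearities. For semilinear equations, [18] treats more general CPs and gives an explicit correction to the factor. We do not know whether classical parareal, started from the coarse solution, converges uniformly for all step sizes and all ellipticity ratios.

## Appendix A. Proof of Lemma 3

**Step (i): higher integrability.** Let $\|g\|_{p,2}^2=\sum_\square\|g\|_{L^p(\square)}^2$, where the sum runs over the unit lattice cubes. We claim that for some $p>2$,
$$\|\nabla v\|_{p,2}\le C\big(\|\nabla v\|+\|L_{\bar a}v\|\big),\qquad v\in H_0^1(\Omega). \tag{A.1}$$
This is a form of Meyers' estimate [20]. Write $L_{\bar a}v=F-\Delta F$ with $F=(1-\Delta)^{-1}L_{\bar a}v\in H^2(\mathbb R^d)$, and let $G=|F|+|\nabla F|$. Sobolev's inequality gives $\|G\|_{p,2}\le C\|L_{\bar a}v\|$ for $p$ near $2$.

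For every ball $B$ of radius at most $d$, the Caccioppoli and Sobolev–Poincaré inequalities give
$$\frac1{|B|}\int_B|\nabla v|^2\le C\Big(\frac1{|B|}\int_{4B}|\nabla v|^m\Big)^{2/m}+\frac C{|B|}\int_{4B}G^2,\qquad m=\max\Big\{1,\frac{2d}{d+2}\Big\}.$$
If $2B$ meets $\partial\Omega$, we use here that $v$ vanishes on a fixed fraction of $4B$. Gehring's lemma [17, Chapter V] turns this into
$$\|\nabla v\|_{L^p(\square)}\le C\big(\|\nabla v\|_{L^2(3\square)}+\|G\|_{L^p(3\square)}\big)$$
for $p>2$ close to $2$. Summing the squares proves (A.1).

Let $p^*=2p/(p-2)$ and $\alpha_1=2/p^*$. Since $|a-\bar a|\le1$,
$$\int_0^1\|a-\bar a\|^2_{L^{p^*}(\square)}dt\le C\delta^{2\alpha_1}. \tag{A.2}$$
The resolvent estimate now follows from the identity
$$((K_a-K_{\bar a})y_0,z)=((\bar a-a)\nabla K_ay_0,\nabla K_{\bar a}z),$$
together with Hölder's inequality, (A.1), (A.2) and (2.1).

**Step (ii): hole filling.** Let $I(\eta)=\int_{1-\eta}^1(\|\nabla y\|^2+\|h\|^2)dt$. For $H\in H_0^1$, testing with $y-H$ on $(s,1)$ gives
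$$\|y(1)-H\|^2+I(1-s)\le C\|y(s)-H\|^2+C(1-s)\big(\|\nabla H\|^2+\|h\|^2\big).$$
The choice $s=0$ yields $|y(1)|_*+I(1)^{1/2}\le C(|y_0|_*+\|h\|)$. The choice $H=y(s)$, averaged over $s\in(1-2\eta,1-\eta)$, yields $I(\eta)\le C(I(2\eta)-I(\eta))$ for $\eta\le\frac12$. Hence $I(\eta)\le\frac C{C+1}I(2\eta)$, and so $I(\eta)\le C\eta^{2\alpha_2}I(1)$ for some $\alpha_2\in(0,1]$.

**Step (iii): duality.** Let $v(t)=e^{-(1-t)L_{\bar a}}z$. Then
$$(y(1)-\bar y(1),z)=\int_0^1((\bar a-a)\nabla y,\nabla v)\,dt .$$
The spectral theorem, (2.1) and (A.1) give
$$\int_0^1\|\nabla v\|^2\le C|z|_*^2,\qquad \|\nabla v(t)\|_{p,2}+\|\nabla v'(t)\|_{p,2}\le C\eta^{-2}|z|_*\quad(t\le1-\eta).$$
Writing $v(t)=v(0)+\int_0^tv'$, we deduce
$$\sum_\square\sup_{t\le1-\eta}\|\nabla v(t)\|_{L^p(\square)}^2\le C\eta^{-4}|z|_*^2 .$$
Use this and (A.2) on $(0,1-\eta)$, and Step (ii) on $(1-\eta,1)$. The result is
$$|(y(1)-\bar y(1),z)|\le C\big(\eta^{-2}\delta^{\alpha_1}+\eta^{\alpha_2}\big)I(1)^{1/2}|z|_* .$$
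Choosing $\eta=\delta^{\alpha_1/3}$ completes the proof. ∎

## Appendix B. Proof of Lemma 5

**Step (i): local smoothing.** Let $y(t)=S(t)y_0$, and let $H\in H_0^1$ satisfy $AH\in L^2$. We claim that
$$\|Ay(t)\|_\infty\le C_0\Theta\quad\text{for }\tfrac34R^2\le t\le R^2,\qquad\Theta:=[AH]_R+R^{-2}[y_0-H]_R. \tag{B.1}$$
Let $\rho=\rho_{x,R}$. Lemma 1 gives $\int_0^{R^2}\|\nabla(y-H)\|_\rho^2\le CR^4\Theta^2$. Applied to difference quotients in time, it also shows that $y'\in L^2_{\rm loc}((0,\infty);H_0^1)$. We may therefore differentiate the functional (3.5) along $y$:
$$2\tfrac d{dt}\mathcal B(y)+\|y'\|_\rho^2\le2\|AH\|_\rho^2+2R^{-2}\|\nabla(y-H)\|_\rho^2 .$$
Multiplying by $t$ and integrating, we get
$$\int_0^{R^2}t\,\|Ay\|_{\rho_{x,R}}^2dt\le CR^4\Theta^2\qquad\text{for every }x. \tag{B.2}$$

By Aronson's theorem [2], the fundamental solution of $\partial_t+L_a$ on $\mathbb R^d$, for any coefficient $a(t,x)$, is bounded by $C(t-s)^{-d/2}\exp(-|x-x'|^2/(C(t-s)))$. By the maximum principle, the same bound holds with Dirichlet conditions on $\Omega$. The difference quotients of $y$ solve equations of this form. Passing to the limit and using the Cauchy–Schwarz inequality, we obtain
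$$|Ay(t)(x)|^2\le C\|Ay(s)\|^2_{\rho_{x,R}}\quad\text{for a.e. }x,\qquad \tfrac14R^2\le s\le\tfrac12R^2 .$$
Averaging in $s$ and using (B.2) proves (B.1).

**Step (ii): iteration over scales.** For $R\ge r$ define
$$\Theta(R)=\inf_H\big([AH]_R+R^{-2}[V(-R^2)-H]_R\big).$$
Let $m=\max\{2,4C_0^2\}$ and $H_R=S((m^2-1)R^2)V(-m^2R^2)$. We apply (B.1), Lemma 1(ii) and (3.2) at the scale $mR$, and then (2.2). This gives
$$\|AH_R\|_\infty\le C_0\Theta(mR),\qquad[V(-R^2)-H_R]_R\le CB(rR^3)^{1/2}. \tag{B.3}$$
Hence
$$R^{1/2}\Theta(R)\le\tfrac12(mR)^{1/2}\Theta(mR)+CBr^{1/2}.$$
Taking for $H$ the solution of $AH=0$ shows that $R^{1/2}\Theta(R)$ is bounded. Iteration then yields $\Theta(R)\le CB$ for all $R\ge r$.

Finally let $H=H_r$. By (B.3), $\|AH\|_\infty\le CB$ and $[V(-r^2)-H]_r\le CBr^2$. Lemma 1(ii), applied to $V$ and the constant function $H$ on $(-r^2,0)$, gives the gradient bound. ∎

## Appendix C. Proof of Theorem 3

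Here $\Delta T=1$, but $\Lambda$ is not normalized. The resolvent $J$ is a strict contraction in $L^2$. By induction on $k$, the limits $U_\infty^k=\lim_nU_n^k$ exist and satisfy $w(U_\infty^{k+1})=\mathcal Tw(U_\infty^k)$, where
$$\mathcal Tw=S(1)(v+w)-v,\qquad Av=w .$$
Also $U_n\to U_\infty$ with $w(U_\infty)=0$, so $|U_\infty^k-U_\infty|_*\ge c\|w(U_\infty^k)\|$ as in (2.1). The ratio in Theorem 3 tends to $|U_\infty^k-U_\infty|_*/|\varphi-U_\infty|_*$. It therefore suffices to find $W$ and a smooth, compactly supported $w$ whose orbit under $\mathcal T$ stays away from zero. We then take $\varphi=A^{-1}w+w$, which is Lipschitz when $d=1$.

**Step (i): a model in $\mathbb R^2$.** Let $n_1=(1,0)$, $n_2=(1,-1)$ and $q_i=n_i\cdot u$. Consider the gradient flow of $\phi(u)=\Phi_1(q_1)+\Phi_2(q_2)$, where $q_\pm=\max\{\pm q,0\}$ and
$$
\begin{aligned}
\Phi_1(q)&=14q_++4q_-+\tfrac\mu2(q-100)_+^2+\tfrac{\mu^2}2(q+100)_-^2,\\
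\Phi_2(q)&=4q_++11q_-+\tfrac{\mu^2}2(q-100)_+^2+\tfrac\mu2(q+100)_-^2 .
\end{aligned}
$$
Write $w=s_1n_1+s_2n_2$, and define
$$\mathcal K_+=\{|s-(16,5)|_\infty\le0.6\},\qquad\mathcal K_-=\{|s+(6,12)|_\infty\le0.4\}.$$
We compute $\mathcal T$ on these sets, up to errors that tend to zero uniformly as $\mu\to\infty$.

Let $w\in\mathcal K_+$. Since $s_1>14$ and $s_2>4$, the solution of $\partial\phi(v)\ni w$ is unique and has $q_1,q_2=100+o(1)$. Follow $u(t)=S(t)(v+w)$. As long as $q_1$ and $q_2$ are positive, both decrease, because all products $n_i\cdot n_j$ are positive. There are three phases.

1. Up to time $\mu^{-3/2}$, the term with stiffness $\mu^2$ moves $u$ along $-n_2$ until $q_2=100+o(1)$. The other terms move $u$ by $O(\mu^{-1/2})$. Thus $u-v=(s_1/2,s_1/2)+o(1)$. Since $q_2$ keeps decreasing, this term causes only $o(1)$ further displacement.
2. Up to time $\mu^{-1/2}$, the term with stiffness $\mu$ likewise moves $u$ along $-n_1$ until $q_1=100+o(1)$. Now $u-v=(0,s_1/2)+o(1)=\frac{s_1}2(n_1-n_2)+o(1)$.
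3. The remaining motion up to time $1$ adds $-14n_1-4n_2+o(1)$. Throughout, $q_1,q_2>50$.

On $\mathcal K_-$ the order of the first two phases is reversed. The difference $u-v$ moves to $(0,-s_2)$, then to $(-s_2/2,-s_2/2)=-s_2n_1+\frac{s_2}2n_2$, and then drifts by $4n_1+11n_2$. In the coordinates $s$, therefore,
$$
\mathcal Ts\to\big(\tfrac{s_1}2-14,\,-\tfrac{s_1}2-4\big)\ \text{ on }\mathcal K_+,\qquad
\mathcal Ts\to\big(4-s_2,\,11+\tfrac{s_2}2\big)\ \text{ on }\mathcal K_- .
$$
These limit maps send $\mathcal K_\pm$ into the interior of $\mathcal K_\mp$. Fix $\mu$ so large that $\mathcal T$ does the same.

**Step (ii): embedding into a diffusion equation.** Take $\Omega=(0,4)$ and $W(4-x,p)=W(x,-p)$. We consider only functions symmetric about $x=2$, and so work in $L^2(0,2)$. Identify $\mathbb R^2$ with the step functions $u_1\mathbf 1_{(0,1)}+u_2\mathbf 1_{(1,2)}$, and let $\Pi$ be the orthogonal projection onto them.

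Let $\Phi_i^\eta$ be the mollification of $\Phi_i$ at scale $\eta$, plus $\eta q^2$. Up to subtracting its value at $p=0$, set
$$
W_\eta(x,p)=\begin{cases}\eta^{-1}\Phi_1^\eta(\eta p),&0<x<\eta,\\ \eta^{-1}\Phi_2^\eta(-\eta p),&1<x<1+\eta,\\ \eta^{-1}p^2,&\text{elsewhere in }(0,2).\end{cases}
$$
Each $W_\eta$ satisfies Assumption 1, with constants depending on $\eta$.

By Jensen's inequality, the energies satisfy $\phi_\eta(u)\ge c\|u_x\|_{L^1}^2-C$ uniformly in $\eta$. Bounded energy also forces the oscillation of $u$ on $(\eta,1)$ and on $(1+\eta,2)$ to be $O(\eta^{1/2})$. Thus, as $\eta\to0$, sequences of bounded energy are precompact in $L^2$ and their limits are step functions. Jensen's inequality in the two layers gives the lower limit $\phi$, and linear interpolation across the layers attains it. Hence $\phi_\eta$ converges in the sense of Mosco to $\phi$, extended by $+\infty$ outside $\mathbb R^2$.

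Mosco convergence implies convergence of the gradient flows whenever the initial values converge to a point in the domain of the limit [3, Chapter 3], [7, Theorem 3.16]. If $w_\eta\to w\in\mathcal K_\pm$, then by compactness the minimizers of $\phi_\eta-(w_\eta,\cdot)$ converge to the unique minimizer of $\phi-(w,\cdot)$. Consequently $\mathcal T_\eta w_\eta\to\mathcal Tw$.

Since $\mathcal K_\pm$ are compact, there is $\delta>0$ such that, for all small $\eta$, the map $\Pi\mathcal T_\eta$ sends
$$\mathcal K_\pm^\delta=\{w:\ \Pi w\in\mathcal K_\pm,\ \|w-\Pi w\|\le\delta\}$$
into $\mathcal K_\mp$. For $w$ in these sets, $v$ has bounded energy. So does $S_\eta(1)(v+w)$, because its energy is at most $\phi_\eta(v)+\frac12\|w\|^2$. Therefore $\|(I-\Pi)\mathcal T_\eta w\|\le\delta$ for small $\eta$.

Thus $\mathcal T_\eta$ maps $\mathcal K_\pm^\delta$ into $\mathcal K_\mp^\delta$. Both sets are bounded away from zero, and $\mathcal K_+^\delta$ contains a function in $C_c^\infty(0,2)$. This proves the theorem. ∎
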